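\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem*{question}{Question}

\title{Fermionic matrix and tensor models, edge connectivity and the growth of BPS cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Chang and Lin \cite{CL} proposed an algebraic way to recognize the microstates of supersymmetric black holes. In a family of theories indexed by an integer $N$, they should be those cohomology classes of the supercharge which do not persist as $N$ grows. Such classes are called {\it fortuitous}. One expects them to carry a charge comparable with the number of degrees of freedom, which is $N^2$ in a theory of matrices.

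The simplest setting for this proposal is purely fermionic (see \cite{CCSY}). The space of states is an exterior algebra, and the supercharge is the multiplication by a form of odd degree. The space of BPS states is the cohomology of this operator. We consider all supercharges obtained by contracting the indices of fermionic vectors, matrices or tensors. For each of them we decide whether all BPS states are fortuitous, and find the order of growth of the least BPS charge. We also estimate from both sides the proportion of states which are BPS.

The basic example is $\Tr\Psi^p$, where $\Psi$ is an $N\times N$ matrix with anticommuting entries and $p$ is odd. The case $p=3$ was solved by Y.~Chen \cite{Chen}. There the Laplacian is a function of the Casimir operator, and the Poincar\'e polynomial of the cohomology is
$$Z_N(x)=(3x)^{N(N-1)/2}(1+x)^N.$$
For $p\geqslant 5$ the Laplacian is in general not a function of Casimir operators. The closest earlier work is that of M.~Tierz \cite{Tierz}, who computed the cohomology numerically in four cases with $N\leqslant 5$. Conditionally on numerical data, he identified some of the classes as fortuitous. He also proved that the accumulation points of the entropy $N^{-2}\log Z_N(1)$ lie between the index bound $\log(2\cos\frac{\pi}{2p})$ and the trivial bound $\log 2$. This leaves open whether all classes are fortuitous, at which charge they begin, and whether the trivial bound is attained.

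We answer these three questions for every model. A supercharge is a linear combination of graphs, whose vertices are fermions and whose edges are contracted indices. Let $\lambda$ be the largest edge connectivity of these graphs. The results are as follows.
\begin{itemize}
\item[(i)] All BPS states, for all $N$, are fortuitous if and only if $\lambda\geqslant 1$.
\item[(ii)] If $\lambda\geqslant 1$, the least charge of a BPS state lies between $cN^\lambda$ and $CN^\lambda$.
\item[(iii)] If $\lambda\geqslant 1$, the proportion of BPS states lies between $\exp(-CN^\lambda\log N)$ and $\exp(-cN^\lambda)$. The logarithm can be removed when $\lambda$ equals the largest rank of the tensors.
\end{itemize}
For $\Tr\Psi^p$ one has $\lambda=2$, and we give explicit constants. There are no BPS states of charge less than $N(N-p+1)/(2(p-1)^2)$, and
$$\limsup_{N\to\infty}N^{-2}\log Z_N(1)\leqslant \log 2-\frac{1}{2p^2(p-1)^2}\,.$$

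To bound the cohomology from above we degenerate the supercharge to a sum of forms in disjoint sets of variables. Degeneration by quadratic weights is an idea of V.~Strassen \cite{Strassen} for the matrix multiplication tensor. Its extension to arbitrary graphs, based on a theorem of Lov\'asz, Saks and Schrijver \cite{LSS}, is due to Vrana and Christandl \cite{VC}. Cycles built from arithmetic progressions, which give our explicit constants, are familiar from \cite{RS} and \cite{Alon}. To bound the cohomology from below we cut the graphs and adjoin one even variable for each value of the indices on the cut. This is a variant of the Bernstein--Gelfand--Gelfand construction \cite{BGG}.

We do not determine the value of the entropy of $\Tr\Psi^p$ for $p\geqslant5$, and we do not prove that the limit exists. Tierz also conjectured that $Z_N(x)$ is divisible by $(1+x)^N$. Here we obtain only a partial result: for even $N\geqslant4$ we raise the known exponent from $2$ to $4$.

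The paper is organized in the following way.

Section 2 contains the definitions, the statement of the main theorem and examples.

In Section 3 we produce cohomology classes from cuts of graphs.

In Section 4 we bound the cohomology from above and finish the proof of the main theorem.

Section 5 deals with the one-matrix model. It contains the explicit constants and the divisibility result.

In Section 6 we collect the questions which remain open.

\section{Supercharges and their cohomology}

\subsection{Cohomology of an odd form}

All vector spaces are over $\C$. We write $P_V(x)$ for the Poincar\'e series of a graded space $V$, and $\preccurlyeq$ for the coefficientwise inequality of series.

Let $A$ be a non-negatively graded supercommutative algebra with finite-dimensional components, and let $\omega\in A$ have odd degree $p$. Then $\omega^2=0$, and we put
$$H(A,\omega):=\{\alpha\in A\,|\,\omega\alpha=0\}/\omega A\,,\qquad Z_\omega(x):=P_{H(A,\omega)}(x)\,.$$
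If $A$ is an exterior algebra on $n$ generators, then
\begin{equation}\label{eq:euler}
(1+x)^n=Z_\omega(x)+(1+x^{-p})P_{\omega A}(x)\,.
\end{equation}
Evaluation at $x=e^{\pi i/p}$ gives the well-known index bound (see \cite{FGMS}, \cite{Tierz})
\begin{equation}\label{eq:index}
Z_\omega(1)\geqslant \Bigl(2\cos\frac{\pi}{2p}\Bigr)^n .
\end{equation}
In particular the cohomology is non-zero. By the K\"unneth formula, $Z_\omega$ is multiplicative for sums of forms in disjoint sets of variables.

\subsection{The algebra of graphs}

We fix a set of flavors $\{1,\dots,m\}$ and ranks $r_1,\dots,r_m\geqslant 1$, and put $r:=\max_a r_a$. Let $\Lambda_N$ be the exterior algebra of $\bigoplus_a(\C^N)^{\otimes r_a}$. It has $n=\sum_aN^{r_a}$ generators $\psi^a_{i_1\dots i_{r_a}}$. The degree in $\Lambda_N$ is called the {\it charge}.

By a {\it graph} we mean the following data:
\begin{itemize}
\item a finite ordered set of vertices $v$, each with a flavor $a(v)$;
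\item at each vertex $v$, an ordered list of $r_{a(v)}$ half-edges;
\item an involution $h\mapsto\bar h$ without fixed points on the set of all half-edges.
\end{itemize}
The orbits of the involution are the edges. Loops and multiple edges are allowed. A graph $G$ defines the element
$$\ev_N(G):=\sum_{i:\,\mathrm{Edges}(G)\to\{1,\dots,N\}}\ \prod_v\psi^{a(v)}_{i|v}\ \in\Lambda_N\,,$$
where $i|v$ is the list of indices on the half-edges at $v$.

An isomorphism of graphs must preserve the flavors, the order of half-edges at each vertex and the involution. It may change the order of the vertices, and hence it has a sign. Let $\mathcal S$ be the span of all graphs, with isomorphic graphs identified up to this sign. It is a supercommutative algebra under disjoint union, graded by the number of vertices. It has a basis of graphs without odd automorphisms, one from each isomorphism class.

The map $\ev_N:\mathcal S\to\Lambda_N^{O(N)}$ is a homomorphism. By the fundamental theorems of invariant theory \cite{Weyl}, the $O(N)$-invariant tensors with $k$ indices are spanned by pairings, and the pairings are linearly independent for $N\geqslant k$. Therefore $\ev_N$ is surjective, and it is bijective in degree $R$ when $N\geqslant rR$.

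\begin{dfn}
A {\bf supercharge} is a non-zero element $Q\in\mathcal S$ of odd degree $p\geqslant3$. Its {\bf BPS cohomology} is $H_N:=H(\Lambda_N,Q_N)$, where $Q_N:=\ev_N(Q)$.
\end{dfn}

We write $Z_N(x)$ for the Poincar\'e polynomial of $H_N$, and put
$$q_{\min}(N):=\min\{R\,|\,H_N^R\ne0\}\,,\qquad \Delta(N):=\log\frac{\dim\Lambda_N}{\dim H_N}\,.$$
Thus the proportion of BPS states is $e^{-\Delta(N)}$.

For $N'>N$ there is a homomorphism $\Lambda_{N'}\to\Lambda_N$ which kills the generators having an index greater than $N$. It sends $\ev_{N'}(G)$ to $\ev_N(G)$, so it induces a map $H_{N'}\to H_N$. The next definition is the version of the notion from \cite{CL} which is used in \cite{Tierz}.

\begin{dfn}
A class in $H_N$ is {\bf monotone} if it lies in the image of $H_{N'}$ for every $N'>N$. Otherwise it is {\bf fortuitous}.
\end{dfn}

\subsection{Main theorem}

The {\it edge connectivity} of a graph with at least two vertices is the least number of edges joining a non-empty proper subset of the vertices to its complement. It is zero exactly for disconnected graphs. We denote by $\lambda=\lambda(Q)$ the largest edge connectivity of a basis graph which occurs in $Q$ with non-zero coefficient. Clearly $0\leqslant\lambda\leqslant r$.

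\begin{thm}\label{thm:main}
For every supercharge $Q$ there are constants $c,C>0$ with the following properties.

a) If $\lambda\geqslant1$, then for all sufficiently large $N$
$$cN^\lambda\leqslant q_{\min}(N)\leqslant CN^\lambda,\qquad
cN^\lambda\leqslant\Delta(N)\leqslant CN^\lambda\bigl(1+(r-\lambda)\log N\bigr)\,.$$
For every $N$, all non-zero classes in $H_N$ are fortuitous.

b) If $\lambda=0$, then for all sufficiently large $N$ we have $\Delta(N)\leqslant C\log N$, and $H_N$ contains a non-zero monotone class whose charge does not depend on $N$.
\end{thm}

The proof occupies Sections 3 and 4. Since $n$ has order $N^r$, the theorem has the following consequence.

\begin{cor}
If $\lambda=r$, then $\liminf q_{\min}(N)/n>0$ and $\limsup n^{-1}\log Z_N(1)<\log2$. If $\lambda<r$, then $q_{\min}(N)/n\to0$ and $n^{-1}\log Z_N(1)\to\log2$.
\end{cor}

In particular, the concentration of BPS states near the charge $n/2$, which was studied for SYK models in \cite{CCSY}, is impossible unless $\lambda=r$.

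\subsection{Examples}

Suppose that all fermions are matrices. Then all graphs are unions of cycles, and $Q$ is a polynomial in traces. We have $\lambda=2$ if $Q$ has a non-zero single-trace part, and $\lambda=0$ otherwise. Thus there is no intermediate behavior: the proportion of BPS states is either at most $e^{-cN^2}$ or at least $N^{-C}$. The automorphisms of the graph of $\Tr\Psi^p$ are rotations. They are even for odd $p$, so this model is of the first kind.

If $v,w$ are fermionic vectors, the supercharge $v^t\Psi^{p-2}w$ is a path. Here $\lambda=1$ and $r=2$. All BPS states are fortuitous, but they begin at a charge of order $N$.

The complete graph on $p$ vertices of distinct flavors gives a model of tensors of rank $p-1$ with $\lambda=r=p-1$.

\section{Cohomology classes from cuts}

\subsection{Auxiliary even variables}

Let $A\ne0$ and $\omega$ be as in Section 2.1. Suppose that
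\begin{equation}\label{eq:split}
\omega=\sum_{j=1}^g\theta_j\eta_j\,,\qquad \deg\theta_j=d_j\,,\quad\deg\eta_j=p-d_j\,,
\end{equation}
where $g\geqslant1$ and each $d_j$ is odd with $1\leqslant d_j\leqslant p-2$. Let $K\subset A$ be the common annihilator of $\theta_1,\dots,\theta_g$.

\begin{lmm}\label{lmm:aux}
We have $\displaystyle P_K(x)\preccurlyeq Z_\omega(x)\prod_{j=1}^g(1-x^{p-d_j})^{-1}$.
\end{lmm}

{\it Proof.} Consider the algebra $B=A[u_1,\dots,u_g]$, where $u_j$ has the positive even degree $p-d_j$, and the odd element
$$\Omega:=\sum_j\theta_j(\eta_j+u_j)\in B\,.$$
The filtration of $B$ by the powers of the ideal $(u_1,\dots,u_g)$ is preserved by $\Omega$ and is finite in each degree. The associated graded complex is $(A,\omega)\otimes\C[u_1,\dots,u_g]$. Hence the right hand side of our inequality bounds the Poincar\'e series of $H(B,\Omega)$ coefficientwise.

It remains to embed $K$ into $H(B,\Omega)$. Every $\alpha\in K$ is killed by $\Omega$. The elements $\eta_j$ are central, so there is a homomorphism $\phi:B\to A$ which is the identity on $A$ and sends $u_j$ to $-\eta_j$. It satisfies $\phi(\Omega)=0$. If $\alpha=\Omega\beta$ with $\beta\in B$, then $\alpha=\phi(\alpha)=0$. $\blacksquare$

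\begin{prp}\label{prp:lower}
Under the assumption (\ref{eq:split}), the space $H(A,\omega)$ is non-zero in some degree $\leqslant(p-2)g$. If $A$ is an exterior algebra on $n$ generators, then
$$\log\frac{2^n}{Z_\omega(1)}\leqslant g\Bigl(p+2+\log\bigl(1+\tfrac ng\bigr)\Bigr).$$
\end{prp}

{\it Proof.} Choose a maximal subset $J\subset\{1,\dots,g\}$, possibly empty, such that $\prod_{j\in J}\theta_j\ne0$. This product lies in $K$ and has degree at most $(p-2)g$. The first assertion now follows from Lemma \ref{lmm:aux}.

Let $K_j$ be the common annihilator of $\theta_1,\dots,\theta_j$, with $K_0=A$. Multiplication by $\theta_j$ maps $K_{j-1}$ into $K_j$, and its kernel on $K_{j-1}$ is $K_j$. Hence for real $x>0$
$$P_{K_{j-1}}(x)\leqslant(1+x^{-d_j})P_{K_j}(x)\,.$$
Together with Lemma \ref{lmm:aux} this gives, for $0<x<1$,
$$Z_\omega(1)\geqslant Z_\omega(x)\geqslant(1+x)^n\prod_{j=1}^g\frac{1-x^{p-d_j}}{1+x^{-d_j}}\,.$$
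Put $x=e^{-t}$ with $t=g/(n+g)\leqslant1$. Then
$$1+x\geqslant2e^{-t/2},\qquad 1-x^{p-d_j}\geqslant1-e^{-2t}\geqslant t/2\,,\qquad1+x^{-d_j}\leqslant2e^p.$$
We obtain $Z_\omega(1)\geqslant2^ne^{-nt/2}\bigl(t/(4e^p)\bigr)^g$. Finally, $nt\leqslant g$ and $\frac12+\log4<2$. $\blacksquare$

\subsection{Upper bounds for $q_{\min}$ and $\Delta$}

Let $k$ be the number of basis graphs which occur in $Q$. The vertices of each such graph $G$ can be split into two non-empty parts joined by at most $\lambda$ edges. As $p$ is odd, one part has an odd number of vertices and the other has a positive even number.

Fix the indices on the edges of the cut. The sum over the remaining indices is then a product of two forms, one for each part. Therefore $\ev_N(G)$ is a sum of at most $N^\lambda$ products as in (\ref{eq:split}). After adding zero terms if necessary, $Q_N$ has the form (\ref{eq:split}) with $g=kN^\lambda$. Since $n\leqslant mN^r$, Proposition \ref{prp:lower} gives
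$$q_{\min}(N)\leqslant(p-2)kN^\lambda,$$
$$\Delta(N)\leqslant kN^\lambda\bigl(p+2+\log(1+m)+(r-\lambda)\log N\bigr)\,.$$
These are the upper bounds in both parts of Theorem \ref{thm:main}.

\subsection{Monotone classes}

Suppose that $\lambda=0$. Then all graphs in $Q$ are disconnected, so $Q$ has the form (\ref{eq:split}) already in $\mathcal S$. By Proposition \ref{prp:lower} there is a homogeneous $\alpha\in\mathcal S$, of some degree $R$, with $Q\alpha=0$ and $\alpha\notin Q\mathcal S$. The cocycles $\ev_N(\alpha)$ are compatible with the maps $\Lambda_{N'}\to\Lambda_N$. Hence their classes are monotone.

We claim that these classes are non-zero for $N\geqslant rR$. Suppose that $\ev_N(\alpha)=Q_N\beta$. After averaging over $O(N)$ we may assume that $\beta$ is invariant. Thus $\beta=\ev_N(\beta')$ with $\beta'\in\mathcal S$ of degree $R-p$. Since $\ev_N$ is injective in degree $R$, we get $\alpha=Q\beta'$, a contradiction. This proves Theorem \ref{thm:main} b). $\blacksquare$

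\section{Degeneration to disjoint monomials}

\subsection{Initial forms}

Let $\omega$ be a form of odd degree $p$ in an exterior algebra. Choose some of the generators, which we call {\it kept}, and give them integer weights. Suppose that $\omega$ has a monomial consisting of kept generators. Among such monomials take those of the least weight $\mu$. Their sum, with the coefficients from $\omega$, is the {\it initial form} $\omega_0$. We regard it as an element of the same exterior algebra.

\begin{lmm}\label{lmm:init}
We have $Z_\omega(x)\preccurlyeq Z_{\omega_0}(x)$.
\end{lmm}

{\it Proof.} Give the other generators a weight so large that every monomial of degree $p$ containing one of them has weight greater than $\mu$. For $t\ne0$ let $\sigma_t$ be the automorphism which multiplies a generator of weight $w$ by $t^w$. The forms $t^{-\mu}\sigma_t(\omega)$ have the same Poincar\'e polynomial of cohomology as $\omega$, and they tend to $\omega_0$ as $t\to0$. In each degree the rank of the multiplication operator can only drop in the limit. $\blacksquare$

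The product of $p$ generators acts on their exterior algebra by an operator of rank one, from degree $0$ to degree $p$. The K\"unneth formula now gives the following.

\begin{cor}\label{cor:mon}
Suppose that $\omega_0$ is a linear combination, with non-zero coefficients, of $\ell$ monomials in pairwise disjoint sets of variables. Then
$$Z_\omega(x)\preccurlyeq\bigl((1+x)^p-1-x^p\bigr)^\ell(1+x)^{n-p\ell}.$$
In particular the cohomology lies in degrees between $\ell$ and $n-\ell$, and its dimension is at most $2^n(1-2^{1-p})^\ell$.
\end{cor}

\subsection{Isolating one graph}

From now on $\lambda\geqslant1$. Fix a basis graph $G$ of edge connectivity $\lambda$ which occurs in $Q$ with a coefficient $\gamma\ne0$. Let $\mathcal H$ be its set of half-edges, and let $E$ be the set of its edges which are not loops. Put $M=\lfloor N/|\mathcal H|\rfloor$, and assume that $M\geqslant1$.

Each edge in the definition of $\ev_N$ inserts the same non-degenerate symmetric tensor in $\C^N\otimes\C^N$. All such tensors are equivalent over $\C$. We can therefore choose a basis of $\C^N$ consisting of vectors $f_{h,i}$, where $h\in\mathcal H$ and $0\leqslant i<M$, and of further vectors $f'_j$, in which this tensor is
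$$\sum_{h,i}f_{h,i}\otimes f_{\bar h,i}+\sum_jf'_j\otimes f'_j\,.$$
We use the corresponding generators of $\Lambda_N$.

For a vertex $v$ of $G$ with half-edges $h_1,\dots,h_s$, we keep the generators
$$f_{h_1,i_1}\otimes\dots\otimes f_{h_s,i_s}$$
of flavor $a(v)$ in which $i_j=0$ whenever $h_j$ belongs to a loop. Such a generator determines $v$. We denote it by $\psi_v(i|v)$, where $i|v$ now lists the indices on the edges from $E$ at $v$.

\begin{lmm}\label{lmm:isolate}
The part of $Q_N$ which consists of kept generators is equal to $\gamma\,|\mathrm{Aut}\,G|\,T_G$, where
$$T_G:=\sum_{i\in\{0,\dots,M-1\}^E}\ \prod_v\psi_v(i|v)\,.$$
\end{lmm}

{\it Proof.} Let $G'$ be a basis graph which occurs in $Q$. Consider a term of $\ev_N(G')$ which consists of kept generators. It assigns to each vertex of $G'$ a vertex of $G$ of the same flavor. The induced map on half-edges commutes with the involutions, because $f_{h,i}$ is paired only with $f_{\bar h,i}$. Hence the image is a union of connected components of $G$.

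The graph $G$ is connected, and both graphs have $p$ vertices. So the map is an isomorphism, and $G'=G$. The terms which give a fixed automorphism of $G$ add up to $T_G$ times its sign. All automorphisms of a basis graph are even. $\blacksquare$

\subsection{Quadratic weights}

The next lemma is the construction of Vrana and Christandl \cite{VC}. We give the argument because we need it for each $M$ separately. It uses the following theorem of Lov\'asz, Saks and Schrijver \cite{LSS}.

\begin{quote}
{\it The nodes of a $\lambda$-connected simple graph with $d+\lambda$ nodes can be represented by vectors in $\R^d$ so that any $d$ of the vectors are linearly independent and distinct non-adjacent nodes have orthogonal vectors.}
\end{quote}

\begin{lmm}\label{lmm:VC}
There is a constant $c_G>0$ such that for every $M$ the generators $\psi_v(i|v)$ admit weights for which the initial form of $T_G$ is a sum of at least $c_GM^\lambda$ monomials in pairwise disjoint sets of variables.
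\end{lmm}

{\it Proof.} Every vertex of $G$ meets at least $\lambda$ edges from $E$. Hence $|E|\geqslant p\lambda/2>\lambda$, and $d:=|E|-\lambda$ is positive. Call two elements of $E$ adjacent if they share a vertex. The removal of fewer than $\lambda$ edges leaves $G$ connected, so this adjacency graph is $\lambda$-connected. The theorem above gives vectors $z_e\in\R^d$, $e\in E$.

We may take these vectors to be integral. To see this, order $E$ and choose rational vectors $y_e$ close to $z_e$. Define $z'_e$ successively as the projection of $y_e$ to the orthogonal complement of the vectors $z'_f$ with $f<e$ not adjacent to $e$. An element $e$ has at most $d-1$ non-neighbors, so their vectors $z_f$ are linearly independent. The construction is therefore continuous at $y=z$, where it gives $z'=z$. For $y$ close enough to $z$, the rational vectors $z'_e$ have both required properties. It remains to clear denominators.

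The map $\varphi(i)=\sum_ei_ez_e$ takes at most $(C_GM)^d$ values on the box $\{0,\dots,M-1\}^E$, for some constant $C_G$. Hence there is $b\in\Z^d$ whose fiber $F$ in the box has at least $C_G^{-d}M^\lambda$ elements.

Expand $\|\varphi(i)-b\|^2$ as a polynomial in $i$. A product $i_ei_f$ with $e\ne f$ occurs only if $e$ and $f$ share a vertex. So we can write
$$\|\varphi(i)-b\|^2=\sum_vw_v(i|v)$$
with integer-valued functions $w_v$. Give $\psi_v(i|v)$ the weight $w_v(i|v)$. The initial form of $T_G$ is then the sum of its terms with $i\in F$.

Suppose that the terms of $i,i'\in F$ share a generator, so that $i|v=i'|v$ for some $v$. Then $i-i'$ is supported on at most $|E|-\lambda=d$ edges, and $\varphi(i-i')=0$. Linear independence gives $i=i'$. $\blacksquare$

\subsection{End of the proof of Theorem 1}

By Lemmas \ref{lmm:isolate} and \ref{lmm:VC}, Corollary \ref{cor:mon} applies to $Q_N$ with
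$$\ell\geqslant c_G\lfloor N/|\mathcal H|\rfloor^\lambda.$$
It gives $q_{\min}(N)\geqslant\ell$ and $\Delta(N)\geqslant2^{1-p}\ell$. These are the lower bounds in Theorem \ref{thm:main} a).

In particular, for a given $N$ and all large $N'$, the number $q_{\min}(N')$ exceeds the top degree of $\Lambda_N$. The map $H_{N'}\to H_N$ is then zero, so every non-zero class in $H_N$ is fortuitous. $\blacksquare$

\section{The one-matrix model}

In this section $\Lambda_N$ is generated by the entries of one matrix $\Psi$, and $Q_N=\Tr\Psi^p$ with $p\geqslant3$ odd. Put
$$\nu(M):=\frac{M(M-p+1)}{2(p-1)^2}\,.$$

\begin{thm}\label{thm:matrix}
For all $N$ we have $H_N^R=0$ unless $\nu(N)\leqslant R\leqslant N^2-\nu(N)$. Moreover,
$$\dim H_N\leqslant2^{N^2}\exp\bigl(-\nu(\lfloor N/p\rfloor)\bigr)\,.$$
\end{thm}

The proof is given in Sections 5.1--5.3. Together with (\ref{eq:index}) the theorem gives the following.

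\begin{cor}\label{cor:entropy}
Every accumulation point $s$ of $N^{-2}\log Z_N(1)$ satisfies
$$\frac1{2p^2(p-1)^2}\leqslant\log2-s\leqslant-\log\cos\frac\pi{2p}\,.$$
\end{cor}

A degeneration to monomials would give a lower bound which is exponentially small in $p$. To avoid this loss we degenerate to larger blocks.

\subsection{Cycles from arithmetic progressions}

\begin{lmm}\label{lmm:AP}
For every $M\geqslant1$ there is a directed graph on $\{0,\dots,M-1\}$, with integer weights on its edges, which has the following properties.

a) It is a union of at least $\nu(M)$ edge-disjoint directed $p$-cycles, which we call special.

b) Every closed walk of length $p$ has weight at least $2M^2$. Equality holds if and only if the walk goes once around a special cycle.
\end{lmm}

{\it Proof.} Put $u=M/(p-1)$, and let $s$ be an integer with $1\leqslant s\leqslant u$. The $M-s$ edges $j\to j+s$ form $s$ paths, one for each residue modulo $s$. Cut every path into segments of $p-1$ edges, discarding at most $p-2$ edges from each path. The number of segments is at least
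$$\frac{M-s-s(p-2)}{p-1}=u-s\,.$$
Close the segment $i\to i+s\to\dots\to i+(p-1)s$ by the {\it return edge} $i+(p-1)s\to i$.

The resulting cycles, for all $s$, are the special ones. They are edge-disjoint, since an ascending edge lies in at most one segment and a return edge determines $i$ and $s$. Their number is at least
$$\sum_{1\leqslant s\leqslant u}(u-s)\geqslant\frac{u(u-1)}2=\nu(M)\,.$$

Give an ascending edge $j\to j+s$ the weight $s^2$. Give the return edge of a segment with step $s$ the weight $2M^2-(p-1)s^2$, which is greater than $M^2$.

A closed walk contains a return edge. If it contains two or more, its weight exceeds $2M^2$. Suppose that a closed walk of length $p$ contains exactly one, belonging to a segment with step $s$. Then its other edges have lengths $s_1,\dots,s_{p-1}$ with sum $(p-1)s$. Its weight is
$$2M^2+\sum_j(s_j-s)^2,$$
which proves b). $\blacksquare$

\subsection{The rank of a cyclic block}

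Let $A_1,\dots,A_p$ be $w\times w$ matrices whose entries are independent odd variables. Let $\Lambda$ be the exterior algebra on these $pw^2$ variables, and put $T=\Tr(A_1\cdots A_p)$.

\begin{lmm}\label{lmm:block}
We have
$$\frac{\dim H(\Lambda,T)}{\dim\Lambda}\leqslant1-\frac2{(1+1/w)^p+(1-1/w)^p}\,.$$
For $w=p$ the right hand side is less than $e^{-1}$.
\end{lmm}

{\it Proof.} Write $\Lambda=F_1\otimes\dots\otimes F_p$, where $F_b$ is the exterior algebra on the entries of $A_b$. We declare the monomials orthonormal. For a pair of indices $\alpha$, let $\epsilon_\alpha$ be the multiplication by the corresponding entry in any one factor. Consider the operator
$$T'=\sum_{i_1,\dots,i_p}\epsilon_{(i_1,i_2)}\otimes\epsilon_{(i_2,i_3)}\otimes\dots\otimes\epsilon_{(i_p,i_1)}\,,$$
where the tensor product is taken without signs. On each multihomogeneous component of $\Lambda$, multiplication by $T$ equals $\pm T'$. Hence the two operators have the same rank.

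Let $\tau$ denote the trace divided by the dimension, and put $P=T'^*T'$. The Cauchy--Schwarz inequality for the non-zero eigenvalues of $P$ gives
$$\frac{\rk T}{\dim\Lambda}\geqslant\frac{\tau(P)^2}{\tau(P^2)}\,.$$
In each factor $F_b$ one checks on monomials that
$$\tau(\epsilon_\alpha^*\epsilon_\beta)=\tfrac12\delta_{\alpha\beta}\,,\qquad
\tau(\epsilon_\alpha^*\epsilon_\beta\epsilon_{\alpha'}^*\epsilon_{\beta'})=\tfrac14\bigl(\delta_{\alpha\beta}\delta_{\alpha'\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}\bigr)\,.$$
The first formula gives $\tau(P)=2^{-p}w^p$.

To compute $\tau(P^2)$ we choose one of the two pairings in the second formula for each factor. The index $i_b$ occurs in four copies, and these are constrained by the pairings in two consecutive factors. They can take $w^2$ values if the two pairings agree, and $w$ values otherwise. Therefore
$$\tau(P^2)=4^{-p}\,\Tr\begin{pmatrix}w^2&w\\w&w^2\end{pmatrix}^p=4^{-p}\bigl((w^2+w)^p+(w^2-w)^p\bigr)\,.$$
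The inequality follows, since $\dim H(\Lambda,T)=\dim\Lambda-2\rk T$.

For $w=p$ the binomial formula bounds the denominator by $2\cosh1$. Finally, $1-1/\cosh1<0.36<e^{-1}$. $\blacksquare$

\subsection{Proof of Theorem 2}

Let $w\geqslant1$ and $M=\lfloor N/w\rfloor$. We may assume that $\nu(M)>0$, since otherwise the corresponding assertion is trivial. Divide the upper left $Mw\times Mw$ corner of $\Psi$ into blocks of size $w\times w$. Keep the entries of the block $(i,j)$ if $i\to j$ is an edge of the graph from Lemma \ref{lmm:AP}, and give them the weight of this edge.

The terms of $\Tr\Psi^p$ which consist of kept generators are grouped according to closed walks of length $p$ in the graph. By Lemma \ref{lmm:AP} b), the initial form comes from the special cycles, each traversed from any of its $p$ starting points. A cyclic permutation of an odd number of odd factors has sign $+1$. Hence the initial form is
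$$p\sum_{\mathcal C}T_{\mathcal C}\,,$$
where $T_{\mathcal C}$ is the trace of the product of the blocks along the special cycle $\mathcal C$. The forms $T_{\mathcal C}$ are copies of $T$ in pairwise disjoint sets of variables, and there are at least $\nu(M)$ of them.

For $w=1$ they are monomials, and Corollary \ref{cor:mon} gives the first assertion. For $w=p$ the second assertion follows from Lemma \ref{lmm:init}, the K\"unneth formula and Lemma \ref{lmm:block}. $\blacksquare$

\subsection{Divisibility by $1+x$}

It is proved in \cite{Tierz} that $Z_N(x)$ is divisible by $(1+x)^2$ for $N\geqslant2$, and by $(1+x)^3$ if $N$ is moreover odd. We improve this for even $N$ by combining the symmetry argument of that paper with Koszul's homotopy \cite{Koszul}.

\begin{prp}
If $N\geqslant4$ is even, then $Z_N(x)$ is divisible by $(1+x)^4$.
\end{prp}

{\it Proof.} Let $\g=\mathfrak{sl}_N$, identified with its dual by the trace form. We use two known facts.
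\begin{itemize}
\item The invariants in $\Lambda\g$ form the exterior algebra on $\Tr\Psi^3,\Tr\Psi^5,\dots,\Tr\Psi^{2N-1}$, and the traces of higher powers vanish (see \cite{Koszul}, \cite{Itoh}).
\item The form $\Tr\Psi^p$ depends only on the traceless part of $\Psi$ (see \cite{Tierz}).
\end{itemize}
So we may assume that $p\leqslant2N-1$, and we have $Z_N=(1+x)Z_\omega$ for $\omega=\Tr\Psi^p\in\Lambda\g$. Put $I=\omega\Lambda\g$. We first show that $P_I(-1)=0$.

Let $(e_a)$ be an orthonormal basis of $\g$. Denote by $\epsilon_a$, $\iota_a$, $L_a$ the multiplication by $e_a$, the contraction with $e_a$ and its adjoint action. Put
$$d=\sum_a\epsilon_aL_a\,,\qquad\partial=\sum_a\iota_aL_a\,.$$
The operator $d$ is a multiple of the Chevalley--Eilenberg differential. It commutes with each $L_b$ and satisfies Cartan's formula $d\iota_b+\iota_bd=2L_b$. Hence $d\partial+\partial d=2\sum_aL_a^2$ is twice the Casimir operator.

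Since $\omega$ is invariant, $d$ preserves $I$. For $\alpha\in\Lambda\g$ we have
$$\partial(\omega\alpha)+\omega\,\partial\alpha=\sum_a(\iota_a\omega)L_a\alpha\,.$$
The right hand side is a derivation in $\alpha$, and its value at $e_b$ is $-L_b\omega=0$. Thus $\partial$ also preserves $I$. It follows that every non-trivial isotypic component of $I$ is acyclic for $d$, and so contributes zero to $P_I(-1)$. The invariant part of $I$ has the Poincar\'e polynomial $x^p\prod_j(1+x^j)$, where $j$ runs over the odd numbers from $3$ to $2N-1$ other than $p$. This product is non-empty. Therefore $P_I(-1)=0$.

By (\ref{eq:euler}), the multiplicity $\mu$ of the root $-1$ of $Z_\omega$ is at least $2$. The pairing into the top exterior power gives $Z_\omega(x)=x^{N^2-1}Z_\omega(1/x)$. Hence $\mu\equiv N^2-1\pmod2$. For even $N$ we conclude that $\mu\geqslant3$. $\blacksquare$

\section{Some open questions}

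\subsection{Concentration and saturation of the index}

For $p=3$ the formula of \cite{Chen} shows that $q_{\min}(N)=N(N-1)/2$ and that the entropy equals the index bound. Our degenerations use only a fraction of the variables, so they cannot give such sharp constants.

\begin{question}
Let $Q_N=\Tr\Psi^p$ with $p\geqslant5$. Is it true that $q_{\min}(N)/N^2\to1/2$ and $N^{-2}\log Z_N(1)\to\log(2\cos\frac\pi{2p})$?
\end{question}

The divisibility of $Z_N(x)$ by $(1+x)^N$ also remains open for $N\geqslant5$.

\subsection{The logarithmic factor}

For $\lambda=0$ the logarithm in Theorem \ref{thm:main} is sometimes present and sometimes absent. If $Q_N$ is the product of the traces of three different matrices, the proportion of BPS states is $3/4$ for all $N$. If $Q_N=\Tr\Psi\cdot\sum_iv_iw_i$, then the Lefschetz decomposition for the form $\sum_iv_iw_i$ shows that this proportion is $4^{-N}\binom{2N+1}{N}$, which has order $N^{-1/2}$.

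\begin{question}
Let $1\leqslant\lambda<r$. For which supercharges does $\Delta(N)$ have order $N^\lambda$, and for which does it have order $N^\lambda\log N$?
\end{question}

\end{document}
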